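\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Oh}[1]{\mathcal{O}\!\left(#1\right)}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\prob}[1]{\mathbf{P}\left[#1\right]}
\newcommand{\expect}[1]{\mathbf{E}\left[#1\right]}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\est}{est}
\renewcommand{\figurename}{Algorithm}

\title{Communication Efficient Selection\\ from a Single Second Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the selection theorem of
H\"ubschle-Schneider, Sanders, and M\"uller: the $k$ smallest of $n$ unsorted
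elements on $p$ processors can be found with linear local work, logarithmic
latency, and small communication volume, without assuming a random placement of
the input. We estimate all ranks from a sample and keep the elements whose
estimate is close to~$k$. The estimation errors form a random walk, so one
second moment bounds all of them. The rest of the shrinking argument is the
triangle inequality. It applies unchanged to extreme ranks, small subproblems,
and small machines.
\end{abstract}

\section{Introduction}\label{s:intro}

When a large data set is spread over many processing elements (PEs), sending it
through the network can cost far more than reading it. A selection algorithm
should therefore leave most elements in place and use few message startups.
H\"ubschle-Schneider, Sanders, and M\"uller~\cite[Theorem~1]{HSM15} showed that
the $k$ smallest of $n$ unsorted elements on $p$ PEs can be found in expected
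time
\begin{equation}\label{eq:bound}
  \Oh{\frac np+\beta\min\left(\sqrt p\,\log_p n,\ \frac np\right)+\alpha\log n},
\end{equation}
where $\alpha$ is the cost of starting a message and $\beta$ the cost per word.
Their algorithms for frequent objects, sum aggregation, and multicriteria
queries use this result as a subroutine.

Their proof is an outline. It follows Floyd and Rivest~\cite{FR75} in taking two
pivots from a sample, and it imports the central fact, that the problem shrinks
by a power of~$p$ with high probability, from Sanders~\cite{San98}. The usual
way to prove such a fact is to ask where the pivots land. Each of them can be
too small or too large, which gives four tail events. A Bernoulli sample can
also be too big, which gives a fifth. One must then attend to ranks near either
end of the input, to small subproblems, and to the cost of failed steps, which
need not be rare when $p$ is small.

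We keep the Floyd--Rivest scheme, but our shrinking argument does not mention
pivots. Every element has an \emph{estimated rank}, and the survivors are
\emph{defined} as the elements whose estimate is within some distance~$w$
of~$k$. Suppose that all estimates are off by less than~$w$. Then the element of
rank~$k$ survives, every survivor has rank within $2w$ of~$k$, and the estimate
for the largest element bounds the sample size. So there is only one event to
analyze. Read in sorted order, the errors are partial sums of independent
variables, and one second moment shows that this event is likely. Pivots appear
only afterwards, as a deterministic way of computing the survivors.

Section~\ref{s:selection} contains the complete proof. It relies only on
Markov's inequality and the collective operations of the machine model.
Table~\ref{tbl:compare} summarizes the differences.

\begin{table}[ht]
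\caption{Ingredients of earlier analyses and of the present one.}
\label{tbl:compare}
\centering\small\medskip
\begin{tabular}{lll}
\toprule
\textbf{Step} & \textbf{old} & \textbf{new}\\\midrule
Shrinking & cited in~\cite{HSM15}; four tail events in~\cite{Kiw02}
  & one event\\
Position of $k$ & left, middle, and right case in~\cite{Kiw02} & no cases\\
Oversized samples & not discussed in~\cite{HSM15} & excluded by the same event\\
Failures, small $p$ & not discussed in~\cite{HSM15}
  & one bound for all $p\geq2$\\
Ranking the sample & scatter, then a cited sorting routine~\cite{HSM15}
  & compare all pairs directly\\
Control flow & three recursive branches, base case~\cite{HSM15} & one loop\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}\label{s:prelim}

Throughout, $n,p\geq2$ and $1\leq k\leq n$. Elements occupy a constant number of
words. We break ties by PE number and input position, so they are distinct. For
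a set~$X$ and any element~$x$, let $\rank_X(x)=|\{y\in X: y\leq x\}|$. We write
$a..b$ for $\{a,\ldots,b\}$.

The machine model is that of~\cite{HSM15}. Any two PEs can communicate, each PE
handles one outgoing and one incoming message at a time, and a message of
$b$~words costs $\alpha+\beta b$. A comparison or a biased coin flip takes
constant time.

\paragraph*{Collective communication.}
Broadcasts, reductions, and prefix operations (sums or maxima) on $b$ words cost
$\Oh{\beta b+\alpha\log p}$~\cite{Bal95,SST09}. Disjoint groups of PEs can
perform them concurrently.

\section{More Related Work}\label{s:related}

\paragraph*{Distributed Selection.}
Sanders~\cite{San98} parallelized the Floyd--Rivest algorithm for randomly
placed data, using a sample of size $\Oh{\sqrt p}$. The closest work to ours is
\cite{HSM15}, which removes the assumption on the placement. From it we take
Bernoulli sampling, the device of retrying after a failure (used there for
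sorted input), and the observation that local work decreases geometrically after
a constant number of steps. The theorem is quoted with a high probability
guarantee in~\cite{HS19}. It is also taken up in the
dissertation~\cite{Hub20}, which we know only from its abstract and which
Table~\ref{tbl:compare} does not cover. For one element per node, logarithmic
time has also been obtained with AKS sorting networks~\cite{BF15} and with
gossip protocols~\cite{HMS18}.

Ranking a small set by comparing all pairs on a square array of PEs is folklore;
see Axtmann et al.~\cite[Section~4.2]{ABSS15}. Lemma~\ref{lem:pivot} is this
method, fed directly from the PEs that own the elements.

\paragraph*{Analyses of Sampling.}
Kiwiel~\cite[Lemmas~3.3 and~3.5]{Kiw02} gives a complete pivot-based analysis of
a sequential Floyd--Rivest step. He obtains sharp comparison counts, which we do
not need. Dillencourt, Goodrich, and Mitzenmacher~\cite{DGM} analyze a
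simplified variant with Chernoff bounds. That second moments suffice for
sequential selection is known from LazySelect~\cite[Section~3.3]{MR95}, where
Chebyshev's inequality is applied to each kind of failure in turn. A sample that
estimates all ranks at once is essentially an $\varepsilon$-approximation in the
sense of Vapnik and Chervonenkis~\cite{VC71}, and the proof of
Lemma~\ref{lem:good} is the classical stopping argument for Kolmogorov's maximal
inequality~\cite{Kol28}. None of these tools is new. Our contribution is to set
up the algorithm so that this one inequality covers every step.

\section{Selection}\label{s:selection}

\begin{theorem}[{\cite[Theorem~1]{HSM15}}]\label{thm:main}
Let $n$ elements be placed arbitrarily on $p$ PEs, with $\Oh{n/p}$ elements on
each. For every~$k$, the $k$ smallest elements can be identified in expected
time~\eqref{eq:bound}.
\end{theorem}

It suffices to find the element $x^*$ of rank~$k$. We then broadcast it, and
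each PE marks its input elements $x\leq x^*$ in one scan.

\subsection{Filtering by Estimated Rank}\label{ss:filter}

Fix the parameters
\[
  q=\ceil{p^{1/6}}\geq2
  \qquad\text{and}\qquad
  s=16q^3=\Oh{\sqrt p}.
\]
Algorithm~\ref{alg:select} maintains a set $C$ of $m$ candidates, which stay on
their original PEs, and the number $k=\rank_C(x^*)$. In each iteration it draws
a sample $S\subseteq C$ at rate $1/g$. The \emph{estimated rank} of $x\in C$ is
\[
  \est(x)=g\cdot\rank_S(x).
\]

\begin{figure}[ht]
\begin{tabbing}
\hspace{2em}\=\hspace{2em}\=\hspace{2em}\=\hspace{2em}\=\kill
\textbf{Function} \textsf{select}$(C,k)$\+\\
  $m:=|C|$\\
  \textbf{while} $m>1$ \textbf{do}\+\\
    $g:=\ceil{m/s}$;\quad $w:=m/(4q)$\\
    $S:=$ each element of $C$ independently with probability $1/g$\\
    \textbf{if} $|S|\leq2s$ \textbf{then}\+\\
      $A:=\{x\in C:\est(x)<k-w\}$\\
      $B:=\{x\in C:k-w\leq\est(x)<k+w\}$\\
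      \textbf{if} $|A|<k\leq|A|+|B|$ \textbf{then}
        $(C,m,k):=(B,\,|B|,\,k-|A|)$\-\-\\
  \textbf{return} the element of $C$
\end{tabbing}
\caption{Selection by estimated rank. Sets are distributed and cardinalities are
global. All PEs know $m$ and~$k$.}
\label{alg:select}
\end{figure}

Since $\est$ is nondecreasing, $A$ is an initial segment of $C$ in sorted order,
and $B$ is the segment following it. The last test therefore holds exactly when
$x^*\in B$, and then $\rank_B(x^*)=k-|A|$. Hence the result is correct for all
outcomes of the coin flips, and $m$ never increases.

Call an iteration \emph{good} if
\begin{equation}\label{eq:good}
  |\est(x)-\rank_C(x)|<w\qquad\text{for all }x\in C.
\end{equation}

\begin{lemma}\label{lem:good}
Conditioned on any history, an iteration is good with probability at least
$1-1/q$.
\end{lemma}
\begin{proof}
Let $x_1<\dots<x_m$ be the candidates. Put $D_i=g-1$ if $x_i\in S$ and $D_i=-1$
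otherwise. These variables are independent, with mean~$0$ and variance
$g-1<m/s$. The error at $x_j$ is
\[
  Z_j=\est(x_j)-j=D_1+\dots+D_j .
\]
Stop this walk as soon as $|Z_j|\geq w$. Its final position is
$Z=\sum_{i=1}^m I_iD_i$, where $I_i$ indicates that $|Z_j|<w$ for all $j<i$.
If \eqref{eq:good} fails, then $|Z|\geq w$. For $i<j$, the variable $D_j$ is
independent of $I_iD_iI_j$, so the mixed terms of $\expect{Z^2}$ vanish. Thus
$\expect{Z^2}\leq\sum_i\expect{D_i^2}\leq m^2/s$, and Markov's inequality gives
\[
  \prob{|Z|\geq w}\leq\frac{m^2}{s\,w^2}=\frac{16q^2}{s}=\frac1q .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:shrink}
A good iteration leaves at most $\ceil{m/q}$ candidates.
\end{lemma}
\begin{proof}
Apply \eqref{eq:good} three times. For $x=\max C$, it gives
$g|S|<m+w\leq2gs$, so the first test holds. For $x=x^*$, it gives $x^*\in B$, so
the second test holds. For $x\in B$, it gives $|\rank_C(x)-k|<2w$, and an open
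interval of length $4w=m/q$ contains at most $\ceil{m/q}$ integers.
\end{proof}

Both lemmas hold for all $m\geq2$, all $k\in1..m$, and all $p\geq2$. In
particular, the same loop takes us all the way down to a single candidate.

\subsection{Running Time}\label{ss:time}

The estimates need not be computed individually. Let $y_j$ be the $j$-th
smallest element of~$S$, with $y_j=-\infty$ for $j\leq0$ and $y_j=+\infty$ for
$j>|S|$. For every real~$\tau$,
\begin{equation}\label{eq:pivot}
  \est(x)<\tau\iff\rank_S(x)<\ceil{\tau/g}\iff x<y_{\ceil{\tau/g}} .
\end{equation}
So a PE can find its parts of $A$ and $B$ in one scan once it knows two of
the~$y_j$.

\begin{lemma}\label{lem:pivot}
Let $|S|=\Oh{\sqrt p}$, and let each PE hold at most $b$ elements of $S$, where
$b\geq1$. For any given~$j$, all PEs can learn $y_j$ in time
$\Oh{b+\beta b+\alpha\log p}$.
\end{lemma}
\begin{proof}
Compute and broadcast $|S|$, which settles the case $j\notin1..|S|$. Number the
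elements of $S$ by a prefix sum, so that each PE owns consecutive numbers. With
$h=\lfloor\sqrt p\rfloor$, cut this sequence into $\Oh1$ blocks of length at
most~$h$. View the first $h^2$ PEs, row by row, as an $h\times h$ array.

We can \emph{spread} a block so that all PEs in row $a$ know its $a$-th element.
The owner of positions $a..a'$ of the block sends these at most $b$ elements,
together with $a$ and $a'$, to the first PE of row~$a$. That PE broadcasts them
to rows $a..a'$. (A prefix maximum over the pairs $(a,a')$ tells each PE its
group.) Different owners address disjoint groups of rows, so all of this happens
concurrently, in time $\Oh{b+\beta b+\alpha\log p}$.

For each ordered pair $(U,V)$ of blocks, spread both, and let PE $(a,c)$ swap
its element of $V$ with PE $(c,a)$. It now compares the $a$-th element of $U$
with the $c$-th element of $V$, if both exist. Summing the outcomes along the
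rows gives $\rank_V(y)$ for every $y\in U$, and adding over all $V$ gives
$\rank_S(y)$. The PE that obtains the sum~$j$ broadcasts its element. There are
only $\Oh1$ pairs of blocks, so the time bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ be the largest local input size, so that $n/p\leq N=\Oh{n/p}$. As
$N\geq1$, we have $p=\Oh n$ and thus $\log_pn=\Omega(1)$.

Let \emph{phase} $t\geq0$ consist of the iterations that are preceded by exactly
$t$ good ones, and let $X_t$ be their number. By Lemma~\ref{lem:good},
$\prob{X_t>i}\leq q^{-i}$ for all integers $i\geq0$. Hence $\expect{X_t}\leq2$.

By Lemma~\ref{lem:shrink}, an iteration in phase $t$ starts with
$2\leq m\leq\ceil{n/q^t}$. This implies $m\leq2n/q^t$ and
$t<T:=\ceil{\log_qn}=\Oh{\log_pn}$. So in phase~$t$, no PE has more than
$N_t:=\min(N,2n/q^t)\geq1$ candidates. Since $q^6\geq p$ and $q\geq2$,
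\begin{equation}\label{eq:sum}
  \sum_{t<T}N_t\leq6N+\sum_{t\geq6}\frac{2n}{q^t}\leq6N+\frac{4n}{p}\leq10N .
\end{equation}

By \eqref{eq:pivot}, an iteration needs at most two scans of the local
candidates, the global counts $|S|$, $|A|$, $|B|$, and two applications of
Lemma~\ref{lem:pivot} with $b=\min(2s,N_t)$. Good or not, it takes time at most
\[
  c_t=\Oh{N_t+\beta\min(\sqrt p,N_t)+\alpha\log p},
\]
where $c_t$ does not depend on the coin flips. By \eqref{eq:sum}, the expected
total time is at most
\[
  \sum_{t<T}c_t\expect{X_t}\leq2\sum_{t<T}c_t
  =\Oh{N+\beta\min(\sqrt p\,T,\,N)+\alpha T\log p}.
\]
Substituting $N=\Oh{n/p}$ and $T=\Oh{\log_pn}$ gives~\eqref{eq:bound}.
\end{proof}

\begin{corollary}[{\cite[Corollary~2]{HSM15}}]
For constant $\alpha$ and $\beta$, selection takes expected time
$\Oh{n/p+\log p}$.
\end{corollary}
\begin{proof}
The minimum in \eqref{eq:bound} is at most $n/p$, and
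$\log n=\log p+\log(n/p)\leq\log p+n/p$.
\end{proof}

\subsection{Refinements}\label{ss:refine}

The following two remarks are not needed for Theorem~\ref{thm:main}.

\paragraph*{High Probability.}
Let $K=\sum_{t<T}c_t$ and let $j\geq1$ be an integer. The loop takes time at
most $jK+\sum_{t<T}c_t\max(X_t-j,0)$, and
$\expect{\max(X_t-j,0)}=\sum_{i\geq j}\prob{X_t>i}\leq2q^{-j}$. By Markov's
inequality, the time exceeds $(j+1)K$ with probability at most $2p^{-j/6}$. So
for every constant $\gamma>0$, the same algorithm meets the
bound~\eqref{eq:bound} with probability at least $1-p^{-\gamma}$.

\paragraph*{Smaller Samples.}
We may take $q=\ceil{p^{1/d}}$ for any constant integer $d\geq6$, so that
$s=\Oh{p^{3/d}}$. The lemmas are unchanged, $T$ remains $\Oh{\log_pn}$, and the
right side of \eqref{eq:sum} becomes $(d+4)N$. Hence $\sqrt p$ in
\eqref{eq:bound} can be replaced by $p^{\varepsilon}$ for any constant
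$\varepsilon>0$.

\section{Conclusions}\label{s:conclusions}

Communication efficient selection needs just one property of the sample: it
estimates every rank with small error. Once the survivors are defined by their
estimates, this property bounds the size of the sample, keeps the wanted
element, and shrinks the problem. Our argument leaves open whether the factor
$p^{\varepsilon}$ in the communication volume can be removed while keeping local
work $\Oh{n/p}$ and latency $\Oh{\log n}$.

\end{document}
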